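# An integral decomposition of the higher algebraic K-theory of group actions with arbitrary stabilizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vezzosi and Vistoli decomposed the equivariant $K$-theory of an action with finite stabilizers, after inverting an integer and under two further hypotheses. We prove a decomposition with integer coefficients for every action of an affine algebraic group on a regular noetherian separated algebraic space. Their product over subgroups becomes a finite homotopy limit, over chains of subgroups, of geometric $K$-theories of fixed loci.

We deduce this from a formula for the $K$-theory of a stack in terms of the ordinary $K$-theory of affine schemes, which we prove by reduction to a split torus. That formula holds for regular stacks with affine stabilizers, and for singular stacks with affine diagonal and nice stabilizers. It fails for a singular stack with stabilizer $\mathbb Z/p$ in characteristic $p$.

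## 1. Introduction

The aim of this paper is to remove from the decomposition theorem of Vezzosi and Vistoli both the hypotheses on the action and the denominators.

Let $G$ be an affine group scheme of finite type over a field $k$, acting on a regular noetherian separated algebraic space $X$. A subgroup $\sigma\simeq\mu_n$ of $G$ is called dual cyclic, and essential if $X^\sigma\ne\emptyset$. Let $N$ be the least common multiple of the orders of the essential dual cyclic subgroups. Write $\widetilde R(\sigma)\simeq\mathbb Z[\zeta_n]$ for the cyclotomic quotient of the representation ring $R(\sigma)$, and $w_G(\sigma)=\mathrm N_G(\sigma)/\mathrm C_G(\sigma)$. The geometric $K$-theory $K_*(X,G)_{\rm geom}$ is obtained by inverting the virtual representations whose rank is a power of $N$. The following result extends Vistoli's theorem for finite groups [Vi].

**Theorem** ([VV1]). *Suppose that*

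*(a) the geometric stabilizers are finite;*

*(b) the conjugacy classes of essential dual cyclic subgroups over $k$ and over $\bar k$ correspond bijectively;*

*(c) $G/\mathrm C_G(\sigma)$ is smooth for each such subgroup $\sigma$.*

*Then, with $\sigma$ running over these classes,*
$$K_*(X,G)\otimes\mathbb Z[1/N]\simeq\prod_\sigma\bigl(K_*(X^\sigma,\mathrm C_G(\sigma))_{\rm geom}\otimes\widetilde R(\sigma)\bigr)^{w_G(\sigma)}.\tag{1}$$

Versions in terms of inertia stacks are due to Toën [To] and Krishna–Sreedhar [KS], and are developed in the theses of Schadeck [Sc] and Sala [Sa]. For stabilizers of positive dimension, Thomason [Th3] and Edidin–Graham [EG] describe localizations at a prime of $R(G)$; see [TV] for other invariants. Completion theorems [CJ, EKS, KN] describe completions along ideals of $R(G)$. The closest global results are in [VV2] and concern diagonalizable groups. There, (1) is extended to stabilizers of constant dimension, and the integral $K$-theory of an action with enough limits is reconstructed from its strata.

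No product formula like (1) can hold integrally, since the representation ring of a finite group has no nontrivial idempotents. The contributions of the various subgroups have to be glued, and our result says how.

After embedding $G$ in $\mathrm{GL}_m$ and replacing $X$ by $Y=\mathrm{GL}_m\times^GX$, it suffices to consider actions of $\mathrm{GL}_m$. No base field is then needed. Let $T$ be the diagonal torus. A group of the form $\mathbb G_{\rm m}^a\times\mu_n$ is called *dual semicyclic*. We call a subgroup $\sigma\subseteq T$ *essential* if

- it is contained in a dual semicyclic subgroup of $T$ with a fixed point in $Y$, and
- it contains every subtorus of $T$ that acts trivially on $Y^\sigma$ and commutes with the centralizer of $\sigma$ in $\mathrm{GL}_m$.

For finite stabilizers these are exactly the essential dual cyclic subgroups of $T$. Let $\mathcal C_r$ be a set of representatives for the chains $c=(\sigma_0\subsetneq\dots\subsetneq\sigma_r)$ of essential subgroups under the Weyl group $S_m$. Let $\mathrm N(c)\subseteq \mathrm{GL}_m$ be the intersection of the normalizers of the $\sigma_i$.

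Fix a subring $\Lambda\subseteq\mathbb Q$; the main case is $\Lambda=\mathbb Z$. If a group $H$ acts on $Z$ and $\sigma\subseteq H$ is normal, we write $K(Z,H)_{{\rm geom}/\sigma}$ for the localization of the spectrum $K(Z,H)$ at the virtual representations of $H/\sigma$ whose rank is a unit of $\Lambda$. For $\sigma=1$ and $\Lambda=\mathbb Z[1/N]$ this is the geometric $K$-theory in (1).

There is also an intrinsic statement. By a *stack* we mean a noetherian algebraic stack with separated diagonal and affine stabilizers. A stabilizer is *nice* if its identity component is of multiplicative type and its number of geometric components is invertible in the field. We consider two cases.

**(R)** The stack $\mathcal X$ is regular. A *test scheme* is a connected regular noetherian affine scheme.

**(N)** The stack $\mathcal X$ has affine diagonal and nice stabilizers, and arbitrary singularities. A *test scheme* is a connected derived affine scheme with $\pi_0$ noetherian and each $\pi_i$ finitely generated over $\pi_0$.

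A *twisted point* of $\mathcal X$ is a morphism $S\times BD\to\mathcal X$, of finite type on classical truncations, with $S$ a test scheme and $D$ dual semicyclic. Twisted points and the morphisms between them over $\mathcal X$ form an $\infty$-category $\mathrm{Tw}(\mathcal X)$. Note that $K_*(S\times BD)=K_*(S)\otimes R(D)$ involves only ordinary $K$-theory.

**Main Theorem.**

*(I) Let $\mathrm{GL}_m$ act on a regular noetherian separated algebraic space $Y$. There are finitely many essential subgroups, and restriction gives an equivalence of ring spectra*
$$K(Y,\mathrm{GL}_m)\otimes\Lambda\ \simeq\ \operatorname{Tot}\Bigl([r]\mapsto\prod_{c\in\mathcal C_r}K(Y^{\sigma_r},\mathrm N(c))_{{\rm geom}/\sigma_0}\Bigr).$$
*The right side is the totalization of a finite semicosimplicial spectrum, whose cofaces come from omitting one member of a chain. In particular there is a spectral sequence with finitely many columns*
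$$E_1^{r,q}=\prod_{c\in\mathcal C_r}K_q(Y^{\sigma_r},\mathrm N(c))_{{\rm geom}/\sigma_0}\ \Longrightarrow\ K_{q-r}(Y,\mathrm{GL}_m)\otimes\Lambda .$$

*(II) Let $\mathcal X$ be as in (R) or (N). Then restriction gives an equivalence*
$$K(\mathcal X)\ \simeq\ \lim_{S\times BD\in\mathrm{Tw}(\mathcal X)}K(S\times BD).$$
*The same holds with $K$ replaced throughout by $\Sigma^{-1}K$, for any multiplicative subset $\Sigma\subseteq K_0(\mathcal X)$.*

For example, suppose that the stabilizers are finite and the nontrivial essential subgroups $\sigma$ have prime order. With $G=\mathrm{GL}_m$ and $\Lambda=\mathbb Z$, part (I) is a long exact sequence
$$\cdots\to K_q(Y,G)\to K_q(Y,G)_{{\rm geom}/1}\oplus\bigoplus_{\sigma}K_q(Y^\sigma,\mathrm N(\sigma))_{{\rm geom}/\sigma}\to\bigoplus_{\sigma}K_q(Y^\sigma,\mathrm N(\sigma))_{{\rm geom}/1}\to\cdots$$
where the sums run over the classes of these subgroups.

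None of (a), (b), (c) is assumed, and (II) needs no presentation as a quotient. Formula (1) follows from (II) on inverting $N$ (Corollary 5.3). Part (II) is sharp in two respects: the class of groups cannot be reduced, and the formula can fail for a singular stack whose stabilizers are not nice (Section 6).

Several of our ideas come from topology. The role of topologically cyclic subgroups in equivariant $K$-theory goes back to Segal [Se] and to [AHJM]. Part (II) is an algebraic counterpart of Lurie's description of equivariant $K$-theory as tempered cohomology [Lu]. The indexing in (I) imitates the normalizer decomposition [Dw].

The paper is organized as follows. Section 2 sets up descent for the right side of (II). Section 3 proves (II) for a split torus acting on an affine scheme. Localization at a prime does not commute with the infinite limit in (II), so we use a colocalization instead. Section 4 reduces the general case to that one. Section 5 deduces (I) and (1). The Appendix contains the concentration theorem used in Section 3.

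## 2. General constructions

*Notation.* $K$ is the nonconnective $K$-theory of perfect complexes. $K'$ is the $K$-theory of bounded complexes with coherent cohomology, or equivalently of coherent sheaves. The two agree on regular stacks. Limits are homotopy limits.

Diagonalizable groups are of finite type over $\mathbb Z$, their subgroups are understood to be diagonalizable, and $\widehat D$ is the character group of $D$. Thus $D$ is dual semicyclic if and only if the torsion of $\widehat D$ is cyclic, and this property passes to quotients of $D$. We often use that rank zero elements of $K_0(S)$ are nilpotent when $S$ is affine. Test schemes over a stack are always taken of finite type.

Until the end of Section 4 we fix $\mathcal X$, $\Sigma$ and one of the two classes of test schemes, and we put $E=\Sigma^{-1}K$. For $\mathcal Y$ of finite type over $\mathcal X$ let
$$E^{\rm tw}(\mathcal Y)=\lim_{\mathrm{Tw}(\mathcal Y)}E .$$
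We call $\mathcal Y$ *good* if $E(\mathcal Y)\to E^{\rm tw}(\mathcal Y)$ is an equivalence.

### 2.1. Two lemmas on limits

**Lemma 2.1.** *Let $\mathcal P$ be an essentially small full subcategory of derived stacks over $\mathcal Y$. Let $j:\mathcal J\to\mathcal P$ be a functor from an essentially small category, and $\Phi$ a presheaf of spectra on $\mathcal J$. For $\mathcal Z$ over $\mathcal Y$ put*
$$F(\mathcal Z)=\lim_{(a,\ j(a)\to\mathcal Z)}\Phi(a).$$
*Then $F(\mathcal Y)\simeq\lim_{\mathcal P}F$.*

*Proof.* The restriction of $F$ to $\mathcal P$ is the right Kan extension of $\Phi$. So both sides equal $\lim_{\mathcal J}\Phi$. ∎

**Lemma 2.2.** *If $\mathcal Y$ is representable over $B\mathrm{GL}_m$, the limit defining $E^{\rm tw}(\mathcal Y)$ may be taken over the representable twisted points.*

*Proof.* A twisted point gives a $\widehat D$-graded vector bundle on $S$. Let $D_0$ be the common kernel of its weights. Then $S\times BD\to B\mathrm{GL}_m$ factors through a representable morphism from $S\times B(D/D_0)$.

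These two stacks have the same lifts to any stack representable over $B\mathrm{GL}_m$. For classical $S$ this holds because the first is a gerbe over the second. The derived case follows by deformation theory, since pullback of quasi-coherent complexes along this gerbe is fully faithful. Hence the inclusion of the representable twisted points has a left adjoint, and is cofinal. ∎

### 2.2. Covers

**Definition 2.3.** A smooth morphism of finite type $\mathcal U\to\mathcal Y$ is a *cover* if

1. there is a morphism $\mathcal U\to BT$, with $T$ a split torus, such that $\mathcal U\to\mathcal Y\times BT$ is representable and separated;
2. every morphism $BD_F\to\mathcal Y$, with $F$ a field and $D$ diagonalizable, lifts to $\mathcal U$.

Covers are stable under base change. Representable separated Nisnevich coverings are covers. So are $BT\to B\mathrm{GL}_m$ and bundles of complete flags, because representations of $D$ are sums of characters. We write $\mathcal U_\bullet$ for the Čech nerve of a cover.

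**Proposition 2.4.** *For every cover, $E^{\rm tw}(\mathcal Y)\simeq\operatorname{Tot}E^{\rm tw}(\mathcal U_\bullet)$. Hence $\mathcal Y$ is good if all the $\mathcal U_n$ are good and $E(\mathcal Y)\simeq\operatorname{Tot}E(\mathcal U_\bullet)$.*

*Proof.* Let $h_{\mathcal Z}$ be the presheaf on $\mathrm{Tw}(\mathcal Y)$ of maps to $\mathcal Z$, so that $E^{\rm tw}(\mathcal Z)=\operatorname{Map}(h_{\mathcal Z},E)$. A morphism $S'\times BD'\to S\times BD$ lies over a unique morphism $S'\to S$. So the Nisnevich coverings of the schemes $S$ define a topology on $\mathrm{Tw}(\mathcal Y)$, and $E$ is a sheaf for it. Since $h_{\mathcal U_\bullet}$ is the Čech nerve of $h_{\mathcal U}\to h_{\mathcal Y}$, it is enough to lift each twisted point Nisnevich locally on $S$.

Let $s\in S$, and choose a lift of $BD_{\kappa(s)}$. Its composite with $\mathcal U\to BT$ is given by a homomorphism $D\to T$, so it extends to $S\times BD$. The morphism $\mathcal U\to\mathcal Y\times BT$ is still smooth. Replacing $\mathcal Y$ by $\mathcal Y\times BT$, we may therefore assume that $\mathcal U\to\mathcal Y$ is representable and separated.

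The pullback of $\mathcal U$ to $S_{\rm cl}\times BD$ is then $[P/D]$, with $P$ a smooth separated algebraic space over $S_{\rm cl}$. Lifts are sections of the closed subspace $P^D$, which is smooth over $S_{\rm cl}$ because $D$ is linearly reductive. It has a $\kappa(s)$-point, hence a section over an affine Nisnevich neighbourhood of $s$. If $S$ is derived, the lift extends along its Postnikov tower, since $\mathcal U\to\mathcal Y$ is smooth and quasi-coherent sheaves on $S_{\rm cl}\times BD$ have no higher cohomology. ∎

## 3. The main theorem: the split torus case

In this section $T$ is a split torus acting on a noetherian affine scheme $X$, regular in case (R), and $\mathcal X=[X/T]$. For a derived affine $T$-scheme $Y$ over $X$ we write $E(Y)$ for $E([Y/T])$. It is a module over the ring spectrum $\mathbf R=K(BT)$. For an $\mathbf R$-module $M$ and $a\in R(T)$, we write $M/a$ for the cofiber of $a$ on $M$.

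The next lemma is a form of the Bass–Heller–Swan theorem.

**Lemma 3.1.** *Let $T$ act on $\mathbb G_{\rm m}$ through a character $\chi$. Then $E(Y)/(1-\chi)$ is a retract of $E(Y\times\mathbb G_{\rm m})$, naturally in $Y$ and $\mathbf R$-linearly.*

*Proof.* Let $\pi:\mathbb P=Y\times\mathbb P^1\to Y$. There is a localization sequence
$$E(\mathbb P\text{ on }0)\oplus E(\mathbb P\text{ on }\infty)\xrightarrow{\ u\ }E(\mathbb P)\to E(Y\times\mathbb G_{\rm m}).$$
By the projective bundle formula, $\pi_*$ and $\pi_*(-\otimes\mathcal O(-\infty))$ identify $E(\mathbb P)$ with $E(Y)^2$. The equivariant line bundle $\mathcal O(-\infty)$ is trivial away from $\infty$, and isomorphic to $\chi^{\pm1}$ away from $0$. Therefore $u$ is the composite of $\pi_*\oplus\pi_*$ with the endomorphism
$$\begin{pmatrix}1&1\\1&\chi^{\pm1}\end{pmatrix}$$
of $E(Y)^2$. Pushforward along the two sections splits $\pi_*\oplus\pi_*$. So the cofiber of the matrix, which is $E(Y)/(1-\chi)$, is a retract of the cofiber of $u$. All the functors used are linear over perfect complexes on $[Y/T]$ and commute with base change. ∎

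For $D\subseteq T$, let $Y^D$ be the derived fixed locus. It represents $D$-equivariant maps to $Y$ from derived affine schemes with trivial action. Proposition A.1 shows that the components of $X^D$ are test schemes, and that in case (R) it is the usual fixed scheme.

**Theorem 3.2.** *The stack $[X/T]$ is good.*

*Proof.* Let $\mathcal P$ be the category of representable twisted points. We regard an object $S\times BD'$ of $\mathcal P$ as a derived affine $T$-scheme $Y$ over $X$. Here $D'\subseteq T$, and $Y$ is a $T/D'$-torsor over $S$. For a presheaf $F$ of $\mathbf R$-modules put
$$\delta(F)=\operatorname{fib}\bigl(F(X)\to\lim_{\mathcal P}F\bigr).$$
The functor $\delta$ is exact and commutes with limits. By Lemma 2.2 we must show that $C=\delta(E)$ vanishes. Suppose it does not.

*Step 1: choice of a subgroup.* For characters $\chi_1,\dots,\chi_s$, consider the iterated cofiber $C/(1-\chi_1,\dots,1-\chi_s)$. Every element of the ideal $(1-\chi_1,\dots,1-\chi_s)$ acts nilpotently on its homotopy groups. So its vanishing is unaffected by adjoining a character in the subgroup $L\subseteq\widehat T$ generated by the $\chi_i$. It therefore depends only on $L$.

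Choose $L$ maximal among the subgroups for which this cofiber is nonzero, and let $\chi_1,\dots,\chi_s$ be a basis of $L$. Put $C'=C/(1-\chi_1,\dots,1-\chi_s)$, and let $D\subseteq T$ be the subgroup with $\widehat D=\widehat T/L$. Let $\Delta\subseteq R(T)$ be the multiplicative set generated by the elements $1-\chi$ with $\chi\notin L$. By maximality, $\Delta$ acts invertibly on $C'\neq0$.

We claim that $D$ is dual semicyclic. Otherwise $\widehat D$ contains a subgroup $V\simeq(\mathbb Z/p)^2$. Then $\prod_{1\ne\chi\in V}(1-\chi)=0$ in $\mathbb Z[V]$, because no homomorphism $V\to\mathbb C^\times$ is injective. So some element of $\Delta$ lies in the kernel $(1-\chi_1,\dots,1-\chi_s)$ of $R(T)\to R(D)$. It acts both nilpotently and invertibly on $\pi_*C'$, which is impossible.

*Step 2: colocalization.* Put
$$Q(M)=\operatorname{Hom}_{\mathbf R}(\Delta^{-1}\mathbf R,M)=\lim\bigl(M\xleftarrow{a_1}M\xleftarrow{a_2}\cdots\bigr),$$
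where the sequence $(a_i)$ lists each element of $\Delta$ infinitely often. The functor $Q$ commutes with limits, and $Q(C')=C'$. If each homotopy group of $M$ is killed by some element of $\Delta$, then the towers of homotopy groups are pro-zero, so $Q(M)=0$.

Let $E_D(Y)=E(Y\times T/D)=E([Y/D])$. The $\chi_i$ identify $T/D$ with $\mathbb G_{\rm m}^s$. Applying Lemma 3.1 $s$ times shows that $C'$ is a retract of $\delta(E_D)$. Hence $C'=Q(C')$ is a retract of $\delta(QE_D)$.

*Step 3: $\delta(QE_D)=0$.* We claim that
$$QE_D(Y)\to QE(Y^D\times BD)$$
is an equivalence for $Y=X$ and for $Y\in\mathcal P$. For $Y=X$ this follows from Proposition A.1(ii). Let $Y\in\mathcal P$ be a $T/D'$-torsor over $S$. If $D\subseteq D'$, then $Y^D=Y$. Otherwise $Y^D=\emptyset$, and there is a character $\chi\notin L$ that is trivial on $D'$. On $[Y/T]$ it comes from a line bundle on $S$. So $1-\chi$ is nilpotent there, and $QE_D(Y)=0$. This proves the claim.

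Let $\mathcal J$ be the category of test schemes over $X^D$. Put $j(S)=S\times BD$, which lies in $\mathcal P$ by Step 1, and $\Phi(S)=QE(S\times BD)$. A map $j(S)\to[Y/T]$ over $\mathcal X$ is the same as a map $S\to Y^D$ over $X^D$. In all the cases above, the components of $Y^D$ are test schemes. So the presheaf $F$ of Lemma 2.1 is $Y\mapsto QE(Y^D\times BD)$, and that lemma gives $\delta(QE_D)=0$.

Thus $C'=0$, a contradiction. ∎

## 4. The main theorem: the general case

We now prove (II). We use three structure theorems.

**(S1)** A stack has a finite stratification by stacks $[Y/\mathrm{GL}_m]$ with $Y$ quasi-affine [HR, Proposition 2.6].

**(S2)** Let $\mathcal G_x$ be the residual gerbe at any point of a stack $\mathcal X$. Let $\mathcal W_0\to\mathcal G_x$ be smooth, with $\mathcal W_0$ cohomologically affine and affine over some $B\mathrm{GL}_m$. Then $\mathcal W_0$ is the fiber over $\mathcal G_x$ of a smooth morphism $[\operatorname{Spec}A/\mathrm{GL}_l]\to\mathcal X$ [AHHR, Theorem 1.4].

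**(S3)** A stack as in (N) has an affine Nisnevich covering $\mathcal W\to\mathcal X$, with $\mathcal W$ cohomologically affine and affine over some $B\mathrm{GL}_m$ [AHHR, Theorem 1.9].

### 4.1. Regular stacks

**Proposition 4.1.** *Put $E'=\Sigma^{-1}K'$. For every cover $\mathcal U\to\mathcal Y$ we have $E'(\mathcal Y)\simeq\operatorname{Tot}E'(\mathcal U_\bullet)$.*

*Proof.* For $\mathcal Z$ of finite type over $\mathcal Y$ put
$$\varepsilon(\mathcal Z)=\operatorname{fib}\bigl(E'(\mathcal Z)\to\operatorname{Tot}E'(\mathcal U_\bullet\times_{\mathcal Y}\mathcal Z)\bigr).$$
This makes sense because morphisms between smooth $\mathcal Z$-stacks have finite Tor-dimension. If $\mathcal Z\to\mathcal Y$ lifts to $\mathcal U$, the cosimplicial object splits and $\varepsilon(\mathcal Z)=0$.

A totalization depends only on the cofaces, which here are flat pullbacks. So for $\mathcal Z'\subseteq\mathcal Z$ closed, the localization sequences give a fiber sequence
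$$\varepsilon(\mathcal Z')\to\varepsilon(\mathcal Z)\to\varepsilon(\mathcal Z\setminus\mathcal Z').$$
By (S1) it suffices to treat $\mathcal Z=[Y/\mathrm{GL}_m]$ with $Y$ quasi-affine.

The morphism $BT\to B\mathrm{GL}_m$ is a composite of affine bundles and projective bundles. By homotopy invariance and the projective bundle formula [Th2], base change along it replaces $E'$ by $E'^{\oplus m!}$, compatibly with flat pullback. Hence $\varepsilon([Y/T])\simeq\varepsilon([Y/\mathrm{GL}_m])^{\oplus m!}$, and it suffices to treat $[Y/T]$.

By the generic slice theorem [Th1, Proposition 4.10], every nonempty reduced closed substack of $[Y/T]$ has an open substack $V\times BD$, with $V$ integral and $D$ diagonalizable. The cover has a section over the generic fiber of $V\times BD\to V$. After shrinking $V$ it has a section over $V\times BD$, so $\varepsilon(V\times BD)=0$. We conclude by noetherian induction. ∎

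**Proposition 4.2.** *Every stack $\mathcal X$ has a cover of the form $[\operatorname{Spec}A/T]$, with $T$ a split torus.*

*Proof.* Let $\mathcal Z\subseteq\mathcal X$ be an integral closed substack with generic point $x$. By (S1) and generic flatness of the inertia, $\mathcal Z$ has a nonempty open substack $\mathcal V=[Y/\mathrm{GL}_m]$, with $Y$ quasi-affine, which is a gerbe over an integral affine scheme $V$. Its generic fiber is $\mathcal G_x$.

Let $T_m\subseteq\mathrm{GL}_m$ be the diagonal torus. Cover $Y$ by finitely many affine open subschemes $Y_f$, with each $f$ homogeneous for $T_m$. Then $\mathcal V'=[\coprod Y_f/T_m]\to\mathcal V$ is a cover.

By (S2), the fiber of $\mathcal V'$ over $\mathcal G_x$ is the fiber of a smooth morphism $\mathcal W=[\operatorname{Spec}A/\mathrm{GL}_l]\to\mathcal X$. After shrinking $V$, this identification spreads out to a morphism $\mathcal V'\to\mathcal W$ over $\mathcal X$. So every morphism $BD_F\to\mathcal V$ lifts to $\mathcal W$, and then to $[\operatorname{Spec}A/T_l]$.

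By noetherian induction, finitely many such $\mathcal V$ exhaust $\mathcal X$. Each morphism $BD_F\to\mathcal X$ factors through one of them, as $BD_F$ is reduced. The disjoint union of the corresponding stacks $[\operatorname{Spec}A/T_l]$ is the quotient of an affine scheme by the product of the tori. Condition 1 of Definition 2.3 holds because the diagonal of $\mathcal X$ is separated. ∎

*Proof of (II) in case (R).* Take a cover $\mathcal U=[\operatorname{Spec}A/T]\to\mathcal X$. Then $\mathcal U_n=[Z_n/T^{n+1}]$, where $Z_n$ is the $(n+1)$-fold fiber power of $\operatorname{Spec}A$ over $\mathcal X$. These stacks are regular, so $E=E'$ on them. By Propositions 2.4 and 4.1, it suffices to show that they are good.

If $\mathcal X$ has affine diagonal, the $Z_n$ are affine and Theorem 3.2 applies. In general the $Z_n$ are separated algebraic spaces. Then the $\mathcal U_n$ have affine diagonal, and are good by the case just treated. ∎

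### 4.2. Stacks with nice stabilizers

*Proof of (II) in case (N).* On stacks as in (N), $K$-theory sends Nisnevich squares to cartesian squares ([HK]; [BKRS, Corollary 4.1.2]). So does $E$, which therefore satisfies Nisnevich descent. We apply Proposition 2.4 three times.

First suppose that $\mathcal X$ is representable over $BT$, for a split torus $T$. Take $\mathcal W\to\mathcal X$ as in (S3). The $T$-torsor over $\mathcal W$ is a cohomologically affine algebraic space, hence affine by Serre's criterion. So all terms of the Čech nerve are affine over $BT$. They are good by Theorem 3.2, and hence so is $\mathcal X$.

Next suppose that $\mathcal X$ is affine over $B\mathrm{GL}_m$, and let $\mathcal F\to\mathcal X$ be the bundle of complete flags. Define $\varepsilon$ for this cover as in Proposition 4.1, with $E$ in place of $E'$. The projective bundle formula gives $\varepsilon(\mathcal X)^{\oplus m!}\simeq\varepsilon(\mathcal F)=0$, so $E$ satisfies descent along $\mathcal F\to\mathcal X$.

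The graded pieces of the flag define a morphism $\mathcal F\to BT$. On each stabilizer its kernel is unipotent and nice, hence trivial. So all terms of the Čech nerve are representable over $BT$, and they are good by the first case. Hence $\mathcal X$ is good.

For general $\mathcal X$, the terms of the Čech nerve of the covering in (S3) fall under the second case. ∎

## 5. The main theorem: the finite decomposition

In this section $G=\mathrm{GL}_m$ acts on a regular noetherian separated algebraic space $Y$, and $\mathcal X=[Y/G]$. Test schemes are regular. We write $\mathrm C(D)$ for the centralizer in $G$ of a subgroup $D\subseteq T$.

### 5.1. Proof of part (I)

By the generic slice theorem, only finitely many subgroups of $T$ occur as stabilizers of points of $Y$. For $D\subseteq T$, let $\overline D$ be the intersection of those stabilizers and those kernels of roots which contain $D$, the empty intersection being $T$. Let $D^+$ be the subgroup generated by $D$ and the largest subtorus of $\overline D$.

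**Lemma 5.1.** *The operation $D\mapsto D^+$ is monotone, idempotent and $S_m$-equivariant, and takes finitely many values. It preserves dual semicyclic groups. Moreover $Y^{D^+}=Y^D$ and $\mathrm C(D^+)=\mathrm C(D)$.*

*Proof.* Monotonicity and equivariance are clear. Since $D\subseteq D^+\subseteq\overline D$, the groups $D$ and $D^+$ lie in the same stabilizers and the same root kernels. This gives idempotence and the equality of centralizers. It also shows that the fixed loci have the same points. They are regular [Th3, Proposition 3.1], hence equal.

There are finitely many groups $\overline D$, and $D^+$ lies between $\overline D$ and its largest subtorus. Finally, $D^+$ is a quotient of the product of $D$ with a torus. ∎

The second condition in the definition of an essential subgroup says that $\sigma=\sigma^+$. So there are finitely many essential subgroups. If $H$ is contained in a dual semicyclic subgroup $D\subseteq T$ with a fixed point, then $H^+\subseteq D^+$, and $H^+$ is essential.

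**Lemma 5.2.** *Let $H$ be a flat affine group scheme of finite type over $\mathbb Z$ or a field, and let $\xi=S\times BD\to BH$ be a morphism, with $S$ a test scheme. The kernel of the induced homomorphism on $D_S$ is given by a subgroup $D_0\subseteq D$. Inverting in $K(\xi)$ the virtual representations of $H$ with rank in $\Lambda^\times$ has the same effect as inverting those of $D/D_0$.*

*Proof.* Choose a faithful representation $H\subseteq\mathrm{GL}_l$. Then $D_0$ is the common kernel of the weights of $D$ on it, and these weights embed $D/D_0$ in the diagonal torus $T_l$.

A virtual representation of $H$ pulls back to an element of $K_0(S)\otimes R(D/D_0)$. Modulo nilpotents, this is an element of $R(D/D_0)$ of the same rank.

Conversely, let $a\in R(D/D_0)$ have rank in $\Lambda^\times$, and lift it to $\tilde a\in R(T_l)$. The product $\prod_{w\in S_l}w(\tilde a)$ lies in $R(\mathrm{GL}_l)$ and has rank in $\Lambda^\times$. Modulo nilpotents, its pullback to $\xi$ is a multiple of $a$. ∎

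For $x\in\mathcal X(S)$, the group $\operatorname{Aut}(x)$ is a closed subgroup of $\mathrm{GL}(V_x)$, where $V_x$ is the tautological vector bundle. For $c\in\mathcal C_r$, let $\mathcal X_c$ be the stack of objects $x$ together with a chain $\tau_0\subset\dots\subset\tau_r$ of closed subgroups of $\operatorname{Aut}(x)$ *of type $c$*. This means that, locally in the flat topology, some basis of $V_x$ carries the chain to $c$. Such bases form an $\mathrm N(c)$-torsor, so
$$\mathcal X_c=[Y^{\sigma_r}/\mathrm N(c)].$$
This is a regular stack of finite type over $\mathcal X$.

Omitting members of chains makes $[r]\mapsto\coprod_{c\in\mathcal C_r}\mathcal X_c$ a semisimplicial stack over $\mathcal X$. A subchain $c'$ of $c$ with first member $\sigma_0'$ gives a homomorphism $\mathrm N(c)/\sigma_0\to\mathrm N(c')/\sigma_0'$. So pullback along the face maps passes to the localizations
$$K_c=K(Y^{\sigma_r},\mathrm N(c))_{{\rm geom}/\sigma_0}.$$
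This defines the semicosimplicial spectrum and the map in (I).

*Proof of (I).* A twisted point $\xi=S\times BD\to\mathcal X$ consists of an object $x\in\mathcal X(S)$ and a homomorphism $\phi:D_S\to\operatorname{Aut}(x)$. Let $\mathcal T$ be the category of pairs $(\xi,H)$ with $H\subseteq D$ a subgroup. A morphism $(\xi',H')\to(\xi,H)$ is a morphism of twisted points carrying $H'$ into $H$.

Let $F(\xi,H)$ be the localization of $K(\xi)$ at the elements of $R(D/H)$ with rank in $\Lambda^\times$. This is a presheaf on $\mathcal T$. The functor $\xi\mapsto(\xi,D)$ is right adjoint to the forgetful functor, hence cofinal, and $F(\xi,D)=K(\xi)\otimes\Lambda$. So (II) gives
$$\lim_{\mathcal T}F\simeq K(\mathcal X)\otimes\Lambda.\tag{2}$$

Let $h_c(\xi,H)$ be the set of chains $\tau_\bullet$ of type $c$ in $\operatorname{Aut}(x)$ that are normalized by $\phi(D)$ and satisfy $\phi(H)\subseteq\tau_0$. A chain of type $c$ normalized by $\phi(D)$ is the same as a lift of $\xi$ to $\mathcal X_c$. Thus $\operatorname{Map}(h_c,F)$ is the limit of $F(\xi,H)$ over the twisted points of $\mathcal X_c$ equipped with a subgroup $H\subseteq\phi^{-1}(\tau_0)$.

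By Lemma 5.2 for the group $\mathrm N(c)/\sigma_0$, the preimage $\phi^{-1}(\tau_0)$ is itself a subgroup of $D$. The objects with $H=\phi^{-1}(\tau_0)$ are again cofinal. On them, by the same lemma, $F$ is the localization of $K$ at the multiplicative set that defines $K_c$. Applying (II) to $\mathcal X_c$ and this multiplicative set, we get
$$\operatorname{Map}(h_c,F)\simeq K_c,\tag{3}$$
compatibly with the face maps.

By (2) and (3), it remains to show that the semisimplicial set $[r]\mapsto\coprod_{c\in\mathcal C_r}h_c(\xi,H)$ is contractible for each $(\xi,H)$. Let $\Pi$ be the poset of closed subgroups of $\operatorname{Aut}(x)$ that are locally conjugate to an essential subgroup, are normalized by $\phi(D)$, and contain $\phi(H)$. Each strict chain in $\Pi$ has exactly one type. Indeed, its top member can be diagonalized locally, the $S_m$-orbit of the resulting chain is determined by the weights, and $S$ is connected. So our semisimplicial set is the order complex of $\Pi$, and it suffices to find a least element of $\Pi$.

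Locally on $S$, choose a basis of $V_x$ consisting of eigenvectors for $D$. It identifies $\phi(H)\subseteq\phi(D)$ with subgroups of $T$, and $x$ with a point of $Y^{\phi(D)}$. By Lemma 5.1, the group $\phi(H)^+$ is essential and fixes $x$.

Any two bases that diagonalize $\phi(H)$ differ locally by a permutation and an element of $\mathrm C(\phi(H))=\mathrm C(\phi(H)^+)$. So the subgroup $\phi(H)^+\subseteq\operatorname{Aut}(x)$ is the same for all such bases, and is defined over the whole of $S$. It commutes with $\phi(D)$, so it belongs to $\Pi$. Given $\tau\in\Pi$, compute in a basis that carries $\tau$ to an essential subgroup. We find $\phi(H)^+\subseteq\tau^+=\tau$. ∎

### 5.2. Finite stabilizers

We now check that the Main Theorem contains (1). Suppose that $\mathcal X$ has finite stabilizers. Let $N$ be the least common multiple of the integers $n$ such that $\mu_n$ embeds in a geometric stabilizer. Take $\Lambda=\mathbb Z[1/N]$, and write $K_\Lambda=K\otimes\Lambda$.

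Let $\mathcal I_n$ be the stack of objects $x$ with an embedding $\mu_n\hookrightarrow\operatorname{Aut}(x)$. It is the disjoint union of the regular stacks $[Y^{\phi(\mu_n)}/\mathrm C(\phi(\mu_n))]$, over the $S_m$-orbits of embeddings $\phi:\mu_n\to T$. The group $\Gamma_n=(\mathbb Z/n)^\times$ acts on it.

**Corollary 5.3.** *Pullback along the morphisms $\mathcal I_n\times B\mu_n\to\mathcal X$ induces an isomorphism*
$$K_*(\mathcal X)\otimes\Lambda\simeq\prod_{n\mid N}\bigl(K_*(\mathcal I_n)_{\rm geom}\otimes\widetilde R(\mu_n)\bigr)^{\Gamma_n}.$$

Suppose $\mathcal X$ comes from an action $(X,G')$ over a field satisfying (b) and (c). Then [VV1, Proposition 5.6] identifies $\mathcal I_n$ with the disjoint union of the stacks $\Gamma_n\times^{w_{G'}(\sigma)}[X^\sigma/\mathrm C_{G'}(\sigma)]$, over the classes of essential $\sigma$ of order $n$. So the corollary becomes (1).

*Proof.* Put $K^{\rm sch}(\mathcal Y)=\lim K_\Lambda(S)$, the limit being over test schemes $S\to\mathcal Y$. Classes whose rank is a unit of $\Lambda$ act invertibly on it.

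*Step 1.* Let $\xi=S\times B\mu_d$ with $d\mid N$. Let $t$ be the tautological character and $e=(1+t+\dots+t^{d-1})/d$. We claim that $K_\Lambda(S)=eK_\Lambda(\xi)\to K^{\rm sch}(\xi)$ is an equivalence.

Write $\xi=[U/\mathbb G_{\rm m}]$ with $U=S\times\mathbb G_{\rm m}/\mu_d$. By Lemma 3.1, on $\xi$ and on the test schemes over it, $K_\Lambda/(1-t)$ is a retract of $\mathcal Z\mapsto K_\Lambda(\mathcal Z\times_\xi U)$. Lemma 2.1 applies to the latter presheaf, with $\mathcal P$ the test schemes over $\xi$ and $\mathcal J$ those over $U$. So $K_\Lambda(\xi)\to K^{\rm sch}(\xi)$ is an equivalence modulo $1-t$.

Now $1-t$ is invertible on $(1-e)K_\Lambda(\xi)$. It kills the homotopy groups of $eK_\Lambda(\xi)$ and of $K^{\rm sch}(\xi)$, since $e$ acts invertibly on both. It is therefore both invertible and nilpotent on the homotopy groups of the cofiber of our map. This proves the claim.

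*Step 2.* Let $\mathcal Y=[Z/H]$ be a regular quotient stack, with $H$ as in Lemma 5.2, which is representable and of finite type over $\mathcal X$. By (II) and Lemmas 2.2 and 5.2, $K(Z,H)_{\rm geom}$ is the limit of $eK_\Lambda(\xi)$ over the representable twisted points of $\mathcal Y$. By Step 1 and Lemma 2.1, this limit is $K^{\rm sch}(\mathcal Y)$. In particular it does not depend on the presentation.

*Step 3.* Let $e_n\in R(\mu_n)\otimes\Lambda$ be the idempotent of the factor $\widetilde R(\mu_n)\otimes\Lambda$. For $\mathcal Y$ representable over $\mathcal X$ put
$$\Theta_n(\mathcal Y)=\lim e_nK_\Lambda(S\times B\mu_n),$$
the limit being over test schemes $S$ equipped with a representable morphism $S\times B\mu_n\to\mathcal Y$. Restriction gives a natural map
$$\Psi:K_\Lambda(\mathcal Y)\to\prod_{n\mid N}\Theta_n(\mathcal Y)^{h\Gamma_n}.$$

Take $\mathcal Y=\xi=S\times B\mu_d$. The embeddings $\mu_n\to\mu_d$ form a single free $\Gamma_n$-orbit if $n\mid d$, and there are none otherwise. By Step 1, the map $\pi_*\Psi$ is then $K_*(S)$ tensored with the isomorphism
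$$R(\mu_d)\otimes\Lambda\to\prod_{n\mid d}\widetilde R(\mu_n)\otimes\Lambda.$$

For $\mathcal Y=\mathcal X$, each side of $\Psi$ is the limit of its values on the representable twisted points. This is (II) for the source and Lemma 2.1 for the target. So $\Psi$ is an equivalence for $\mathcal X$.

Finally, Step 2 gives $\pi_*\Theta_n(\mathcal X)=K_*(\mathcal I_n)_{\rm geom}\otimes\widetilde R(\mu_n)$. This is a semilinear module over the $\Gamma_n$-Galois extension $\Lambda\to\Lambda[\zeta_n]$, so its higher $\Gamma_n$-cohomology vanishes. ∎

## 6. Final remarks

We show first that all dual semicyclic groups are needed in (II). In particular, the finite ones do not suffice.

**Proposition 6.1.** *Let $D\ne1$ be dual semicyclic and $k$ a field. Define twisted points using a class of diagonalizable groups none of which has $D$ as a quotient. Then (II) fails for $BD_k$.*

*Proof.* Define $Q$ as in Theorem 3.2, using the elements $1-\chi$ with $1\ne\chi\in\widehat D$. For each twisted point $S\times BD'\to BD_k$, some such $\chi$ is trivial on $D'$. So $Q$ kills every term of the limit, and hence the limit.

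On the other hand, $\pi_{-1}QK(BD_k)$ contains $\lim^1$ of the tower $(R(D),a_i)$. This surjects onto $\lim^1$ of the same tower for the quotient $\mathbb Z[\zeta_n][t_1^{\pm1},\dots,t_a^{\pm1}]$ of $R(D)$. In this countable domain all the elements $1-\chi$ are nonzero, and those with $\chi$ of prime or infinite order are not units. So the tower is not Mittag-Leffler. As its terms are countable, its $\lim^1$ is nonzero. ∎

One might hope that (II), with derived test schemes, holds for every stack. It does not, even for finite stabilizers.

**Proposition 6.2.** *Part (II) fails for $\mathcal X=\operatorname{Spec}\mathbb F_p[\epsilon]\times B(\mathbb Z/p)$, where $\epsilon^2=0$.*

*Proof.* There are only countably many perfect complexes on $\mathcal X$ up to isomorphism, so $K_0(\mathcal X)$ is countable. We show that $\pi_0K^{\rm tw}(\mathcal X)$ is not.

In characteristic $p$, a diagonalizable group has no nontrivial homomorphism to $\mathbb Z/p$. So the Artin–Schreier torsor defines a cover $U=\mathbb A^1_{\mathbb F_p}\to B(\mathbb Z/p)_{\mathbb F_p}$. Its Čech nerve consists of affine schemes, and Proposition 2.4 gives $K^{\rm tw}(\mathcal X)=\operatorname{Tot}K(U_\bullet[\epsilon])$.

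This has $\operatorname{Tot}F(U_\bullet)$ as a summand, where $F(S)$ is the fiber of $K(S[\epsilon])\to K(S)$. The presheaf $F$ agrees with relative topological cyclic homology [DGM], so it satisfies étale descent [GH]. Hence $\operatorname{Tot}F(U_\bullet)=F(\mathbb F_p)^{h\mathbb Z/p}$, for the trivial action.

By [HM], the homotopy groups of $F(\mathbb F_p)$ are groups $A_i$ of order $p^i$ in degrees $2i-1$, for $i\ge1$, and vanish in the other degrees. The spectrum $F(\mathbb F_p)$ is a module over $K(\mathbb F_p)_{(p)}=H\mathbb Z_{(p)}$, so it is a product of Eilenberg–Mac Lane spectra. Therefore
$$\pi_0F(\mathbb F_p)^{h\mathbb Z/p}=\prod_{i\ge1}H^{2i-1}(\mathbb Z/p,A_i).$$
This is an infinite product of nonzero groups. ∎

We do not know whether (II) holds for all singular quotients $[\operatorname{Spec}A/\mathrm{GL}_m]$ in characteristic zero.

## Appendix: Concentration with bounded torsion

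Let $D$ be a diagonalizable group acting on a noetherian affine scheme $X=\operatorname{Spec}A$, so that $A$ is graded by $\widehat D$. For regular $X$ the following proposition is a form of Thomason's concentration theorem [Th3]. Derived fixed loci are used for localization in [AKLPR]. Our resolution argument is modelled on the Bhatt–Lurie description of connective $K$-theory by smooth algebras [EHKSY, Appendix A].

**Proposition A.1.**

*(i) The classical truncation of $X^D$ is the usual fixed scheme, and the homotopy sheaves of $X^D$ are coherent. If $X$ is regular, then $X^D$ is classical and regular.*

*(ii) For each $q$, the kernel and cokernel of $K_q(X,D)\to K_q(X^D,D)$ are killed by a product of elements $1-\chi$ with $1\ne\chi\in\widehat D$.*

*Proof.* We have $X^D=\operatorname{Spec}\Phi(A)$, where $\Phi$ is left adjoint to the inclusion of simplicial commutative rings, placed in degree zero, into graded ones. The functor $\Phi$ preserves homotopy colimits and is the identity on rings concentrated in degree zero. On a polynomial ring in homogeneous variables, it kills the variables of nonzero degree.

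By [GY], the ring $A_0$ is noetherian and $A$ is finitely generated over it. So there is a simplicial resolution $P_\bullet\to A$ in which each $P_n$ is a polynomial $A_0$-algebra on finitely many homogeneous variables.

Let $I_n$ be the degree zero part of the kernel of $P_n\to A$, and replace $P_n$ by $(1+I_n)^{-1}P_n$. This is still a resolution. Indeed, the localization is the homotopy colimit of copies of $P_n$ over the filtered translation category of the monoid $1+I_n$, and the simplicial monoid $1+I_\bullet$ is contractible.

Let $\overline P_n$ be the quotient of $P_n$ by the variables of nonzero degree. Then $\Phi(A)=|\overline P_\bullet|$, which gives the first assertion of (i).

If $X$ is regular, the fixed scheme is regular, and is cut out near each of its points by a regular sequence of homogeneous elements of nonzero degree [Th3, Proposition 3.1]. Taking the derived quotient by such elements does not change $\Phi$. This proves (i).

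For (ii), let $i:\operatorname{Spec}\overline P_n\to\operatorname{Spec}P_n$ be the inclusion. Let $a_n=\prod(1-\chi)$, where $\chi$ runs over the degrees of the variables killed. The Koszul complex shows that $i_*i^*=a_n$ on $K_*(P_n,D)$. The Postnikov filtration of the bimodule $\overline P_n\otimes^{\mathbb L}_{P_n}\overline P_n$ shows that $i^*i_*=a_n$ on $K_*(\overline P_n,D)$. So $a_n$ kills the kernel and cokernel of $i^*$.

Next let $B_\bullet$ be either $P_\bullet$ or $\overline P_\bullet$. We claim that
$$|\tau_{\ge1}K(B_\bullet,D)|\simeq\tau_{\ge1}K(|B_\bullet|,D).\tag{4}$$
Graded perfect complexes are generated by the shifts $B(\chi)$. Hence $K(B,D)$ is the filtered colimit of the $K$-theories of the matrix rings $B^F=\operatorname{End}(\bigoplus_{\chi\in F}B(\chi))$, for $F\subseteq\widehat D$ finite.

The kernel of $B_n^F\to\pi_0B^F_\bullet$ lies in the Jacobson radical, because its diagonal corners do, thanks to our localization. Therefore $\mathrm{GL}(B^F_\bullet)$ is the simplicial monoid of all matrices that are invertible on $\pi_0$. By [Wa], both sides of (4), for the ring $B^F_\bullet$, are given by the plus construction on its classifying space. This proves (4).

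By (4), the cofiber of $\tau_{\ge1}K(X,D)\to\tau_{\ge1}K(X^D,D)$ is the realization of a simplicial connective spectrum whose $n$-th term has homotopy groups killed by $a_n^2$. The associated first quadrant spectral sequence gives (ii) for $q\ge1$.

Finally, Bass's fundamental theorem makes $K_q(-,D)$ a natural retract of $K_{q+1}(-\times\mathbb G_{\rm m},D)$, with trivial action on $\mathbb G_{\rm m}$. Since $(X\times\mathbb G_{\rm m})^D=X^D\times\mathbb G_{\rm m}$, descending induction gives (ii) for all $q$. ∎
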